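\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\pv}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\Hb}{\ensuremath{\overline{\mathsf H}}}
\newcommand{\Gpi}{\ensuremath{\overline{\mathsf G_\pi}}}
\newcommand{\Om}[2]{\ensuremath{\overline\Omega_{#1}\mathsf{#2}}}
\newcommand{\pV}{p_{\mathsf V}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\nn}{\mathfrak n}

\begin{document}

\title[Reducibility and tameness]{Reducibility and tameness of
  pseudovarieties determined by groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let \Hb\ be the pseudovariety of all finite semigroups whose
  subgroups lie in a pseudovariety of groups \pv H. We prove that \Hb\
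  is tame if and only if \pv H is decidable. For every \pv H and every
  signature containing $\kappa$, reducibility of \Hb\ for pointlike
  sets implies reducibility for idempotent pointlike sets and for all
  graph systems. For signatures made of powers, we determine exactly
  when these properties hold. In particular, \Gpi\ is graph
  $\kappa_\pi$-reducible for every set $\pi$ of primes, and
  $\kappa_\pi$-tame if $\pi$ is recursive, while \Hb\ is $\kappa$-tame
  precisely when \pv H consists of all finite groups or of all finite
  groups of exponent dividing a fixed integer.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Pointlike sets record which elements of a finite semigroup a
pseudovariety is unable to tell apart. Henckell~\cite{Hen} computed
them for the pseudovariety \pv A of finite aperiodic semigroups.
Henckell, Rhodes and Steinberg~\cite{HRSa} extended his description to
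the pseudovariety \Gpi\ of finite semigroups whose subgroups are
$\pi$-groups. Van Gool and Steinberg~\cite{GS} then extended it to the
pseudovariety \Hb\ of finite semigroups whose subgroups lie in an
arbitrary pseudovariety of groups~\pv H.

Tameness, introduced by Almeida and Steinberg~\cite{AS}, asks for
more. A constrained system of equations attached to a finite graph, if
solvable in pseudowords, must be solvable in terms of a fixed
effective signature. This property is called \emph{reducibility}.
Moreover, equality of such terms must be decidable. Almeida, Costa and
Zeitoun~\cite[Theorem~3.1 and Corollary~3.2]{ACZ} proved that \Gpi\ is
reducible for pointlike and idempotent pointlike sets, in a signature
$\kappa_\pi$ made of powers. For general \pv H, van Gool and Steinberg
\cite[Theorem~7.5]{GS} obtained \emph{weak} reducibility for pointlike
sets, where only the common value of the witnesses is required to be a
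term. As for other graphs, those with one vertex and a certain graph
with two vertices were treated for \pv A in~\cite{HRSb}. Rhodes
announced that \pv A is tame, but we know of no published proof.

Our main result is that \emph{\Hb\ is tame whenever \pv H is
  decidable} (Theorem~\ref{t:tame}), a condition that is also
necessary. It rests on a transfer theorem with no hypothesis on \pv H:
in any signature containing $\kappa$, reducibility of \Hb\ for
pointlike sets implies reducibility for all graph systems
(Theorem~\ref{t:transfer}). For signatures made of powers, we give a
necessary and sufficient condition for reducibility
(Theorem~\ref{t:unary}). It shows that the theorem of~\cite{ACZ} holds
for all graph systems, in the same signature $\kappa_\pi$, and it
identifies the \pv H for which $\kappa$ suffices. It also shows that
powers do not suffice for Abelian, nilpotent or solvable groups. The
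signature used for general \pv H is infinite and is built for the
purpose. A final example shows that the main result does not extend to
arbitrary systems of equations.

\section{Preliminaries}
\label{sec:prelims}

Background on finite and profinite semigroups, including the stability
of Green's relations, may be found in~\cite{Alm,RS}. Throughout, \pv H
is a pseudovariety of groups and $\pv V=\Hb$. For a finite alphabet
$A$, we write $\widehat{A^*}$ and $F_A$ for the monoids obtained by
adjoining the empty word to the free profinite semigroup \Om AS and to
the free pro-\pv V semigroup \Om AV. The natural projection is
$\pV:\widehat{A^*}\to F_A$. Two pseudowords are \emph{equal over} \pv
V if they have the same projection. The \emph{group image} of a
pseudoword is its image in the free profinite group.

An \emph{implicit signature} is a set $\sigma$ of pseudowords. We
always assume that it contains $\kappa$, which consists of
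multiplication and $x^{\omega-1}$. The \emph{$\sigma$-words} are the
empty word and the pseudowords obtained from letters by operations of
$\sigma$. Let $\varphi:\Om AS\to S$ be a continuous homomorphism onto
a finite semigroup. We extend it to $\widehat{A^*}\to S^I$, where
$S^I$ is $S$ with a new identity adjoined. Consider a finite system of
equations with a \emph{constraint} $s_x\in S^I$ for each variable $x$.
A \emph{\pv V-solution} assigns to each $x$ an element of
$\varphi^{-1}(s_x)$ so that the equations hold over \pv V. We say that
\pv V is \emph{$\sigma$-reducible} for the system if, for all
$\varphi$ and all constraints, there is a \pv V-solution in
$\sigma$-words as soon as there is a \pv V-solution.

Pointlike and idempotent pointlike sets correspond to the systems
$x_1=\dots=x_n$ and $x_1=\dots=x_n=x_n^2$. The \emph{graph system} of
a finite directed graph has a variable $x_v$ for each vertex, and a
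variable $y_e$ and an equation $x_vy_e=x_w$ for each edge $e:v\to w$.
A recursively enumerable pseudovariety is \emph{$\sigma$-tame} if it
is $\sigma$-reducible for graph systems, $\sigma$ is a recursively
enumerable set of computable operations, and equality of
$\sigma$-terms over the pseudovariety is decidable. It is \emph{tame}
if this holds for some $\sigma$, and it is then decidable~\cite{AS}.
\emph{Complete tameness} is defined in the same way, with all finite
systems in place of graph systems.

Infinite powers are written $x^{\omega+e}$, with $e$ in the profinite
completion $\Zh$ of the ring $\ZZ$. Let
\[
  \nn=\{e\in\Zh:\pv H\text{ satisfies }x^e=1\}.
\]
This is a closed ideal of $\Zh$, and $x^{\omega+e}=x^{\omega+e'}$
holds over \pv V if and only if $e-e'\in\nn$. For a finite group $G$,
let $K_{\pv H}(G)$ be the least normal subgroup whose quotient lies
in~\pv H. An onto homomorphism $G\to G'$ maps $K_{\pv H}(G)$ onto
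$K_{\pv H}(G')$.

We use the following known results.
\begin{enumerate}
\item[(P1)] Products of \pv V-recognizable languages are \pv
  V-recognizable~\cite{Str}.
\item[(P2)] The monoid $F_A$ is equidivisible \cite[Lemma~4.8]{AC}: if
  $xy=x'y'$, then there is $h$ such that either $xh=x'$ and $y=hy'$,
  or $x'h=x$ and $y'=hy$.
\item[(P3)] The map $x\mapsto\varphi(\pV^{-1}(x))$ is a homomorphism,
  in general discontinuous, from $F_A$ to the monoid of subsets of
  $S^I$ \cite[Section~4]{HRSb}.
\item[(P4)] Let $\mathcal W$ be a semigroup of nonempty subsets of $S$
  that contains the singletons and is closed under taking nonempty
  subsets. If $\bigcup K_{\pv H}(\mathcal G)\in\mathcal W$ for every
  subgroup $\mathcal G$ of $\mathcal W$, then $\mathcal W$ contains
  all nonempty \pv V-pointlike subsets of $S$~\cite{GS}.
\end{enumerate}
We also need that stabilizers are aperiodic. Results of this kind are
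due to Rhodes and Steinberg~\cite{RS01}; here is a direct proof.

\begin{Lemma}
  \label{l:stab}
  If $xy=x$ in $F_A$, then $y^{\omega+1}=y^\omega$.
\end{Lemma}

\begin{proof}
  Let $\psi:F_A\to M$ be a finite continuous quotient, and put
  $f=\psi(y^\omega)$ and $g=\psi(y^{\omega+1})$. For a word $w$, let
  $\lambda(w)$ be the image in $M$ of the longest suffix of $w$ whose
  image is a factor of $f$. By (P1), the fibers of $\lambda$ are \pv
  V-recognizable, so $\lambda$ extends continuously to $F_A$. Let
  $w,w',w''$ be words with $\psi(w')=f$ and $\psi(w'')=g$. As $sf$ and
  $sg$ are $\mathcal R$-equivalent for all $s\in M$, we have
  $\lambda(ww')=sf$ and $\lambda(ww'')=sg$ for one and the same $s$.
  Passing to the limit and using $xy^\omega=x=xy^{\omega+1}$, we find
  $s$ with $sf=\lambda(x)=sg$. Since $sf$ is a factor of $f$,
  stability gives $s'$ with $s'sf=f$. Hence $f=s'sg=s'sfg=g$.
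\end{proof}

\section{Cutting pseudowords into blocks}
\label{sec:cut}

We describe a transducer that cuts a word into blocks and outputs each
block as a single letter. The fact that it respects equality over \pv
V is a variation on Sch\"utzenberger's theorem on codes of bounded
synchronization delay, for which see~\cite{DW}.

Let $F=F_A$. View each finite continuous quotient $N$ of $F$ as an
alphabet, and let $\widetilde F$ be the inverse limit of the monoids
$F_N$. Each $c\in F$ determines a \emph{letter} $\langle c\rangle$ of
$\widetilde F$. Products of letters are called \emph{finite}. The
products of $k$ letters form a clopen set homeomorphic to $F^k$, and
an element of $\widetilde F$ has at most one suffix of this form. For
a finite set $C\subseteq F$, the natural map $F_C\to\widetilde F$ is
injective, since some $N$ separates the points of $C$. The evaluation
maps $F_N\to N$ induce a continuous homomorphism
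$\theta:\widetilde F\to F$ with $\theta(\langle c\rangle)=c$.

Let $I$ be a proper clopen ideal of $F$. Choose a finite continuous
quotient $\psi:F\to M$ such that $I=\psi^{-1}(I_0)$ for an ideal $I_0$
of $M$. The set $Q$ of \emph{states} consists of the subsets of
$M\setminus I_0$ that contain $1$. A letter $a\in A$ acts by
$qa=(q\psi(a)\setminus I_0)\cup\{1\}$, and this transition is a
\emph{cut} if $q\psi(a)$ meets $I_0$. A \emph{configuration} is a pair
$r=(q,t)\in Q\times F$, and $t$ is its \emph{tail}. Put
\[
  \begin{cases}
    ra=(qa,1),\quad \delta(r,a)=\langle ta\rangle&\text{at a cut},\\
    ra=(qa,ta),\quad \delta(r,a)=1&\text{otherwise}.
  \end{cases}
\]
Extend these maps to words by
\begin{equation}
  \label{eq:cocycle}
  r(uv)=(ru)v,\qquad \delta(r,uv)=\delta(r,u)\,\delta(ru,v).
\end{equation}

\begin{Prop}
  \label{p:cut}
  The maps $u\mapsto ru$ and $u\mapsto\delta(r,u)$ extend continuously
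  to $F$, and \eqref{eq:cocycle} remains valid. Moreover, let $u\in F$
  and let $t,t'$ be the tails of $r,ru$.
  \begin{enumerate}
  \item We have $tu=\theta(\delta(r,u))\,t'$.
  \item If $\delta(r,u)=YY'$ with $Y,Y'$ finite and $Y\ne1$, then
    there is $h\in F$ such that $th=\theta(Y)$ and $u=h\,\theta(Y')t'$.
  \item If $u\notin I$, then $\delta(r,u)$ is finite. If $u\in I$,
    then $\delta(r,u)\ne1$.
  \end{enumerate}
\end{Prop}

\begin{proof}
  For a word $w$, induction gives
  \begin{equation}
    \label{eq:state}
    qw=\bigl(q\psi(w)\cup\{\psi(s):s\text{ is a suffix of }w\}\bigr)
    \setminus I_0.
  \end{equation}
  Let $L=I\cap A^*$. If $w\in L$, then $qw$ does not depend on $q$,
  and reading $w$ produces a cut because $1\in q$. If $w\notin L$,
  every cut made while reading $w$ from $q$ occurs at the shortest
  prefix $w'$ such that $m\psi(w')\in I_0$, for some $m\in q$. So
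  there are at most $|M|$ cuts. It follows that a word in the ideal
  $L^2$ sends all configurations to a single one, while a word outside
  $L^2$ produces at most $2|M|+1$ cuts.

  Fix a finite continuous quotient $N$ of $F$. Replacing tails and
  output letters by their images in $N$ gives a finite transducer,
  whose output we still denote by $\delta$. Let $\mu:N^*\to M'$ be a
  homomorphism into a monoid of \pv V. Let $W$ be the transition
  monoid of the action
  \[
    (r,m)w=(rw,\;m\,\mu(\delta(r,w)))
  \]
  of $A^*$ on $(Q\times N)\times M'$. We claim that $W\in\pv V$.

  By \eqref{eq:state} and (P1), the words leading from one given state
  to another form a \pv V-recognizable language. By (P1) again, so do
  those among them that produce no cut and have a given image in $N$.
  Hence so do the words leading from one given configuration to
  another with a given output. Only finitely many outputs occur
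  outside $L^2$. Thus there is a homomorphism $\chi:A^*\to W_0\in\pv
  V$ recognizing $L^2$ such that $\chi(w)$ determines the action of
  $w$ whenever $w\notin L^2$.

  Let $G$ be a subgroup, with identity $f$, of the image of $A^*$ in
  $W\times W_0$. The words representing elements of $G$ lie all
  outside $L^2$ or all inside $L^2$. In the first case, $G$ embeds in
  $W_0$. In the second, $f$ sends all configurations to a single one
  $r$, and so does each $g=gf$ in $G$. Then
  $g\mapsto\mu(\delta(r,g))$ is a homomorphism, and its value
  determines the action of $g=fg$. So $G$ embeds in $M'\times W_0$.
  In both cases $G\in\pv H$, which proves the claim.

  As $\mu$ is arbitrary, the finite transducer extends continuously to
  $F$, with outputs in $F_N$, and satisfies \eqref{eq:cocycle}. These
  extensions are compatible as $N$ varies, and their limit is the
  required one. Properties (1)--(3) hold for words. They pass to
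  limits because $F$ is compact, $I$ is clopen, and the products of
  $k$ letters form a clopen set for each $k$.
\end{proof}

\section{Reducibility of graph systems}
\label{sec:graphs}

This section is devoted to the following result.

\begin{Thm}
  \label{t:transfer}
  Let \pv H be any pseudovariety of groups and let $\sigma$ be any
  implicit signature containing $\kappa$. Then \Hb\ is
  $\sigma$-reducible for graph systems if and only if it is
  $\sigma$-reducible for pointlike sets. In that case, it is also
  $\sigma$-reducible for idempotent pointlike sets.
\end{Thm}

Fix a homomorphism $\Phi$ from $F=F_A$ onto a finite monoid $T$, not
assumed continuous. View $T$ as an alphabet, and write $[x]$ for the
letter $\Phi(x)$. Let $\varepsilon:\widehat{T^*}\to T$ be the
continuous evaluation homomorphism. A \emph{solution} of a graph is a
labeling $(x_v,y_e)$ by elements of $F$ that satisfies its equations.
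The product of the labels along a path $\rho$ is denoted $y(\rho)$. A
\emph{model} of the solution is a labeling $(x'_v,y'_e)$ by
$\kappa$-words over $T$ that satisfies the equations over \pv V, with
$\varepsilon(x'_v)=\Phi(x_v)$ and $\varepsilon(y'_e)=\Phi(y_e)$. A
graph is \emph{good} if all its solutions have models. We first show
that every finite graph is good.

\begin{Lemma}
  \label{l:relabel}
  Consider a solution of a strongly connected graph and a vertex $w$.
  Suppose that the label of every path ending at $w$ is a suffix of
  $z\in F$. Then $\bar x_u=z\,y(\rho)$ does not depend on the path
  $\rho$ from $w$ to $u$. Hence $(\bar x_u,y_e)$ is a solution with
  $\bar x_w=z$.
\end{Lemma}

\begin{proof}
  Let $M$ be the closure of the set of labels of closed paths at $w$.
  This monoid stabilizes $x_w$, so it is aperiodic by
  Lemma~\ref{l:stab}. An idempotent $f$ of its minimum ideal therefore
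  satisfies $fMf=\{f\}$. By compactness, $f$ is a suffix of $z$, so
  $z=zf$. Let $a,a'$ label paths from $w$ to $u$, and let $b$ label a
  path from $u$ to $w$. Both $fa$ and $fa'$ are suffixes of $x_u$, so
  by (P2) we may assume $fa'=cfa$. Then
  \[
    fa'=c(fabf)a=(fa'bf)a=fa,
  \]
  whence $za'=za$.
\end{proof}

\begin{Lemma}
  \label{l:components}
  Suppose that all strongly connected graphs with at most $n$ edges
  are good. Then so is every graph with at most $n$ edges, and so is
  every graph with $n+1$ edges in which some edge ends at a vertex
  with no outgoing edge.
\end{Lemma}

\begin{proof}
  We use Nielsen transformations. Given a solution, let $e:v\to w$ and
  $f:u\to w$ be distinct edges. If $x_vh=x_u$ and $y_e=hy_f$, we may
  \emph{slide $e$ along $f$}, that is, replace $e$ by an edge $v\to u$
  labeled $h$. A model of the new solution yields one of the old, by
  taking $y'_e=h'y'_f$. By (P2), of two distinct edges with the same
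  end, one can be slid along the other.

  Slides preserve the origins of edges and can only enlarge the
  reachability relation. After finitely many slides, we may assume
  that no sequence of slides enlarges it. Under either hypothesis on
  the graph, every strongly connected component has at most $n$ edges.

  Let $e$ enter a component $C$ from outside. No edge of $C$ can be
  slid along $e$, since this would make the origin of $e$ reachable
  from $C$. Therefore,
  \begin{equation}
    \label{eq:slide}
    \text{$e$ can be slid back along every path of $C$ that ends where
      $e$ does.}
  \end{equation}
  Treat the components in turn, each before those from which it can be
  reached. By \eqref{eq:slide}, the edges entering $C$ can be moved to
  a common end. While there are two of them, slide one along the
  other; it then ends in a component not yet treated. Eventually, at
  most one edge enters each component.

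  We now build a model, going through the components in the opposite
  order. A component with no entering edge has a model by hypothesis.
  Suppose that $e:v\to w$ enters $C$. By \eqref{eq:slide},
  Lemma~\ref{l:relabel} applies to $C$ with $z=y_e$. Take a model
  $(\bar x'_u,y'_f)$ of the resulting solution of $C$, and put
  $y'_e=\bar x'_w$ and $x'_u=x'_v\bar x'_u$ for $u\in C$. The
  equations hold, and the values under $\varepsilon$ are correct
  because $x_v\bar x_u=x_u$.
\end{proof}

\begin{Prop}
  \label{p:good}
  Every finite graph is good.
\end{Prop}

\begin{proof}
  By Lemma~\ref{l:components}, it suffices to treat strongly connected
  graphs, which we do by induction on the number of edges. For a
  single vertex with no edges, take $x'_v=[x_v]$. Now consider a
  solution of a strongly connected graph $\Gamma$ with $n+1$ edges.

  \smallskip
  \emph{Case 1: there is an edge $e:v\to w$ such that the label of
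    every path is a factor of $y_e$.} The label of a path ending at
  $w$ is $\mathcal L$-comparable with $y_e$ by (P2), so it is a suffix
  of $y_e$ by stability. Lemma~\ref{l:relabel} gives a solution with
  vertex labels $\bar x_u$ such that $\bar x_w=y_e$ and
  $x_v\bar x_u=x_u$. From $\bar x_vy_e=y_e$ we get
  $\bar x_v\bar x_u=\bar x_u$ for all $u$. In particular, $\bar x_v$
  is idempotent. By Lemma~\ref{l:components}, the restriction of this
  solution to $\Gamma\setminus\{e\}$ has a model $(\bar x'_u,y'_f)$.
  With $t=\bar x'_v$, put
  \[
    y'_e=t^{\omega-1}\bar x'_w,\qquad x'_u=[x_v]\,t^\omega\bar x'_u.
  \]
  The values under $\varepsilon$ are correct because $\varepsilon(t)$
  is idempotent. The equations of the other edges still hold, and
  $x'_vy'_e=[x_v]t^\omega\bar x'_w=x'_w$.

  \smallskip
  \emph{Case 2: there is no such edge.} By strong connectedness, there
  is a closed path $\rho_0$ whose label is a factor of no edge label.
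  This remains true in some finite continuous quotient of $F$. So
  there is a clopen ideal $I$ containing $y(\rho_0)$ and no $y_e$.
  Apply Section~\ref{sec:cut} to $I$, starting from $r_0=(\{1\},1)$.
  Let $t_v$ be the tail of $r_0x_v$. For each vertex $v$ and each edge
  $e:v\to w$, put
  \[
    X_v=\delta(r_0,x_v),\qquad Y_e=\delta(r_0x_v,y_e).
  \]
  Then $X_vY_e=X_w$, each $Y_e$ is finite, and the product $Y(\rho_0)$
  along $\rho_0$ is nonempty. Let $Z$ be the primitive root of the
  word $Y(\rho_0)$.

  At the origin $v$ of $\rho_0$, the finite suffixes of $X_v$ form the
  left infinite word $\cdots ZZZ$. By strong connectedness, at any
  vertex $v$ they form a word $\cdots ZZZ_v$, where $Z_v$ is a proper
  prefix of $Z$, possibly empty. As $Z$ is primitive, for each edge
  $e:v\to w$ there is an integer $m_e\ge0$ such that
  \begin{equation}
    \label{eq:period}
    Z_vY_e=Z^{m_e}Z_w.
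  \end{equation}

  We claim that the sum $m$ of the $m_e$ along a closed path lies in
  $\nn$. If the path starts at $v$, then \eqref{eq:period} gives
  $X_v\bar Z^m=X_v$ for a conjugate $\bar Z$ of $Z$. Project to $F_N$,
  where $N$ separates the letters of $Z$, so that $\bar Z$ remains
  primitive. Lemma~\ref{l:stab} gives $\bar Z^{\omega+m}=\bar
  Z^\omega$ in $F_N$. Suppose that $\ZZ/k\ZZ\in\pv H$, and consider
  the partial automaton formed by a cycle labeled $\bar Z^k$. By
  primitivity, a word of length at least $|Z|$ acts as the empty map
  or as a rotation restricted to one residue class modulo $|Z|$. So
  the subgroups of the transition monoid embed in $\ZZ/k\ZZ$, and this
  monoid lies in \pv V. It follows that $k$ divides $m$, which proves
  the claim.

  Put $c=\theta(Z)$ and $\bar x_v=\theta(Z_v)t_v$. By
  \eqref{eq:period} and Proposition~\ref{p:cut}(1), every edge
  satisfies $\bar x_vy_e=c^{m_e}\bar x_w$. If $m_e\ge1$, then
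  Proposition~\ref{p:cut}(2) provides $h_e$ such that
  \[
    \bar x_vh_e=c,\qquad y_e=h_ec^{m_e-1}\bar x_w.
  \]
  Some edge $e_0:v_0\to w_0$ has $m_{e_0}\ge1$, since $Y(\rho_0)\ne1$.
  Put $x=x_{v_0}h_{e_0}$. For each $v$, choose a path from $w_0$ to
  $v$, and let $k_v$ be $m_{e_0}-1$ plus the sum of the $m_e$ along
  it. Then
  \[
    x_v=xc^{k_v}\bar x_v,\qquad x=xc^{k_{v_0}+1}.
  \]
  In particular, $\Phi(x)\Phi(c)^\omega=\Phi(x)$. By the claim,
  $k_v+m_e-k_w\in\nn$ for every edge $e:v\to w$.

  Add a new vertex labeled $c$, and redirect to it each edge with
  $m_e\ge1$, giving that edge the label $h_e$. With the labels
  $\bar x_v$ on the old vertices, we obtain a solution of a graph that
  is good by Lemma~\ref{l:components}. Take a model, with labels $c'$,
  $\bar x'_v$, $h'_e$ (for $m_e\ge1$) and $y'_e$ (for $m_e=0$). Put
  \[
    x'_v=[x]\,(c')^{\omega+k_v}\bar x'_v,\qquad
    y'_e=h'_e(c')^{m_e-1}\bar x'_w\quad\text{if }m_e\ge1.
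  \]
  The values under $\varepsilon$ are correct. Over \pv V, every edge
  satisfies
  \[
    x'_vy'_e=[x]\,(c')^{\omega+k_v+m_e}\bar x'_w=x'_w.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:transfer}]
  A pointlike system amounts to the system of a graph made of parallel
  edges whose origin is constrained to be $1$. Conversely, assume
  $\sigma$-reducibility for pointlike sets. Given $\varphi:\Om AS\to
  S$, let $\Phi$ be the homomorphism of (P3), with image $T$. For each
  $P\in T$, there is $z_P\in F$ such that every element of $P$ is the
  value under $\varphi$ of a $\sigma$-word with projection $z_P$. Let
  $\zeta:\widehat{T^*}\to F$ be the continuous homomorphism given by
  $P\mapsto z_P$. We claim that, for every $\kappa$-word $t$ over $T$,
  \begin{equation}
    \label{eq:lift}
    \text{each $s\in\varepsilon(t)$ equals $\varphi(w)$ for some
      $\sigma$-word $w$ with $\pV(w)=\zeta(t)$.}
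  \end{equation}

  This holds for letters and is preserved by products. To pass from
  $t$ to $t^{\omega-1}$, we adapt the pumping argument of
  \cite[Theorem~3.1]{ACZ}. Let $P=\varepsilon(t)$ and choose $m=k!$,
  with $k>|S^I|$, such that $P^{\omega-1}=P^{m-1}$. Write
  $s\in P^{\omega-1}$ as $s_1\cdots s_{m-1}$ with $s_i\in P$, and let
  $w_i$ be given by \eqref{eq:lift} for $s_i$. There are
  $0\le i<i+j\le|S^I|$ with $s_1\cdots s_i=s_1\cdots s_{i+j}$. Then
  $j$ divides $m$, and
  \[
    w=w_1\cdots w_i\,(w_{i+1}\cdots w_{i+j})^{\omega+1-m/j}\,
    w_{i+j+1}\cdots w_{m-1}
  \]
  satisfies $\varphi(w)=s$ and $\pV(w)=\zeta(t)^{\omega-1}$. This
  proves the claim.

  Given a \pv V-solution of a constrained graph system, take a model
  of its projection to $F$, using Proposition~\ref{p:good}. The
  constraint of each variable belongs to $\varepsilon(t)$, where $t$
  is its label in the model. As $\zeta$ respects equality over \pv V,
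  \eqref{eq:lift} yields a \pv V-solution in $\sigma$-words. Finally,
  if $f\in F$ is idempotent, then $\varepsilon([f]^\omega)=\Phi(f)$
  and $\zeta([f]^\omega)$ is idempotent. So \eqref{eq:lift} also
  settles the case of idempotent pointlike sets.
\end{proof}

\section{Witnesses for pointlike sets}
\label{sec:witnesses}

Let $G$ be a finite group and let $X\subseteq G$. The Cayley graph has
an edge $(g,x):g\to gx$, labeled $x$, for each $(g,x)\in G\times X$. A
\emph{pseudopath} from $1$ to $k$ is a limit in \Om{G\times X}S of
nonempty paths from $1$ to $k$. A \emph{collapsing pair} for $G$
consists of a pseudopath $\rho_1$ from $1$ to $1$ and a pseudopath
$\rho_k$ from $1$ to some $k\ne1$, for some choice of $X$, whose
labels are equal over~\pv V.

Suppose that a collapsing pair has been chosen for each finite group
$G\notin\pv H$, and let $\lambda_G\in\Om XS$ be the label of $\rho_1$.
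A \emph{pattern} is a term built from letters by multiplication and
the operations $\lambda_G$. Its \emph{variants} are the pseudowords
defined as follows.
\begin{itemize}
\item A letter is its own only variant.
\item The variants of $tt'$ are the products of a variant of $t$ by a
  variant of $t'$.
\item The variants of $\lambda_G((t_x)_{x\in X})$ are obtained from
  $\rho_1$ or $\rho_k$ by substituting, for each edge $(g,x)$, some
  variant of $t_x$, which may depend on $g$.
\end{itemize}
By induction, a pattern is equal over \pv V to each of its variants.

\begin{Prop}
  \label{p:variants}
  Let $\varphi:\Om AS\to S$ be a continuous homomorphism onto a finite
  semigroup. Every \pv V-pointlike subset of $S$ is contained in the
  image under $\varphi$ of the set of variants of a single pattern.
\end{Prop}

\begin{proof}
  The nonempty subsets of $S$ with this property form a semigroup
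  $\mathcal W$ that contains the singletons and is closed under taking
  nonempty subsets.

  Let $G\notin\pv H$ be a finite group, with collapsing pair
  $(\rho_1,\rho_k)$, and let $\eta:G\to\mathcal W$ be a semigroup
  homomorphism. We show that $\eta(1)\cup\eta(k)\in\mathcal W$. Choose
  a pattern $t_g$ for each $\eta(g)$. Let $j\in\{1,k\}$ and
  $s\in\eta(j)$. Since $\eta(j)=\eta(1)^n\eta(j)$ for all $n$, the
  pigeonhole principle gives $s=s'fs''$ with $s',f\in\eta(1)$, $f^2=f$
  and $s''\in\eta(j)$. For each $g\in G$, write $f=a_gb_g$ with
  $a_g\in\eta(g)$ and $b_g\in\eta(g^{-1})$. Assign to the edge $(g,x)$
  the element $b_gfa_{gx}$ of $\eta(x)$. Every nonempty path from $1$
  to $j$ then evaluates to $b_1fa_j$, and hence so does $\rho_j$. Now
  \[
    s=(s'a_1)(b_1fa_j)(b_js''),\qquad s'a_1,\ b_js''\in\eta(1).
  \]
  So $s$ is the value of a variant of
  $t_1\lambda_G((t_x)_{x\in X})t_1$, and this pattern depends neither
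  on $s$ nor on $j$.

  Let $\mathcal G$ be a subgroup of $\mathcal W$ with identity $E$,
  and put $\mathcal K=\{P\in\mathcal G:E\cup P\in\mathcal W\}$. This
  set contains $E$ and is closed under products and conjugation, so it
  is a normal subgroup. The set $\bigcup\mathcal K$ is contained in
  $\prod_{P\in\mathcal K}(E\cup P)$, so it lies in $\mathcal W$. Hence
  $\eta(P\mathcal K)=P\cdot\bigcup\mathcal K$ defines a homomorphism
  $\mathcal G/\mathcal K\to\mathcal W$. If $\mathcal G/\mathcal K$
  were not in \pv H, the preceding paragraph would give
  $P\in\mathcal G\setminus\mathcal K$ with $E\cup P\in\mathcal W$,
  which is absurd. Thus $K_{\pv H}(\mathcal G)\subseteq\mathcal K$,
  and (P4) applies.
\end{proof}

\section{The word problem}
\label{sec:wp}

We construct operations $u_{m,n}$, independent of \pv H, that will
provide collapsing pairs for all groups outside \pv H. We then solve
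the word problem for terms built from these operations and powers. The
use of idempotents of minimum ideals to obtain computable operations
with values in subgroups follows Almeida and Volkov~\cite{AV}.

For $m\ge2$, let $X_{m,0}$ be an alphabet with $m$ letters. Let
$X_{m,n+1}$ have a letter $x_w$ for each word $w$ of length at most
$2$ over $X_{m,n}$, including the empty word. We omit $m$ when it is
fixed. We shall choose words $\alpha_n,\beta_n,\gamma_n\in X_n^*$
subject to the following conditions:
\begin{itemize}
\item $\gamma_n$ contains every letter and is a suffix of $\alpha_n$;
\item every homomorphism from $X_n^*$ onto a monoid with at most $n$
  elements sends $\gamma_n$ to an idempotent of the minimum ideal.
\end{itemize}
The \emph{default} choice is $\alpha_n=\gamma_n=z^{n!}$ and
$\beta_n=1$, where $z$ contains all words of length $n+1$ as factors.
Positive powers of this $\gamma_n$ are also admissible. Define a
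homomorphism $\tau_n:X_{n+1}^*\to X_n^*$ by
$\tau_n(x_w)=\gamma_nw\gamma_n$, and put
$\Lambda_n(z)=\alpha_n\tau_n(z)\beta_n$. These maps extend to
pseudowords and to free profinite groups.

\begin{Lemma}
  \label{l:U}
  With each element $h$ of the free profinite group on $X_0$ one can
  associate pseudowords $U_n(h)\in\Om{X_n}S$, for $n\ge0$, so that:
  \begin{enumerate}
  \item $U_n(h)=\Lambda_n(U_{n+1}(h))$;
  \item the group image of $U_0(h)$ is $h$, and that of $U_n(1)$ is an
    element $g_n$ of the free group on $X_n$;
  \item if $h=1$ over \pv H, then $U_0(h)=U_0(1)$ over \pv V.
  \end{enumerate}
  If $h$ and the chosen words are computable, then so are $U_n(h)$ and
  $g_n$, uniformly.
\end{Lemma}

\begin{proof}
  We have $\tau_n(x_ax_1^{-1})=\gamma_na\gamma_n^{-1}$ for $a\in X_n$.
  So $\tau_n$ induces an onto homomorphism of free groups, and we can
  compute a homomorphism $s_n$ with $\tau_ns_n=\mathrm{id}$. Put
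  $h_0=h$ and $h_{n+1}=s_n(\alpha_n^{-1}h_n\beta_n^{-1})$, so that
  $\Lambda_n(h_{n+1})=h_n$. Choose nonempty pseudowords $z_j$ with
  group image $h_j$, and let
  \[
    U_n(h)=\lim_{j\to\infty}\Lambda_n\cdots\Lambda_j(z_{j+1}).
  \]
  To see that the limit exists, let $\psi:X_n^*\to M$ be a
  homomorphism into a finite monoid and let $j=\max(n,|M|)$. By the
  condition on $\gamma_j$, the map $\psi\tau_n\cdots\tau_j$ sends
  $X_{j+1}^+$ into a subgroup of $M$. Hence, for nonempty $z$, the
  element $\psi\Lambda_n\cdots\Lambda_j(z)$ is determined by the value
  of the group image of $z$ in that subgroup. So the sequence is
  constant in $M$ from the index $j$ on, and its limit is computed by
  evaluating $h_{j+1}$ in a subgroup of $M$. This gives (1), (2) and
  computability. It also gives (3), because the value of $h_{j+1}$
  over \pv H depends only on that of $h$.
\end{proof}

We put $u_{m,n}=u_n=U_n(1)$. Call a homomorphism $t:X_n^*\to A^*$
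\emph{nonperiodic} if $t(ab)\ne t(ba)$ for some letters $a,b$. Then
$t\tau_n$ is nonperiodic too, since it sends $x_{ab}$ and $x_{ba}$ to
distinct words of the same length. An \emph{expression of level $n$}
is a term $w\,t(u_{m,n})\,w'$ with $w,w'\in A^*$ and $t$ nonperiodic.
Lemma~\ref{l:U}(1) allows us to \emph{expand} it to an expression of
level $n+1$ that represents the same pseudoword.

\begin{Lemma}
  \label{l:choice}
  The words $\alpha_{m,n},\beta_{m,n},\gamma_{m,n}$ can be chosen
  computably, and independently of \pv H, so that the following hold.
  \begin{enumerate}
  \item Equality of two expressions over \pv V is decidable and does
    not depend on~\pv H.
  \item Given finitely many expressions over $A$, one can compute
    $K\ge1$, a set $D\subseteq A^K$, and an iterated expansion
    $w\,t(u_{m,n})\,w'$ of each of them with these properties:
    $|w|\ge K$; $w'$ has a factor in $D$; and, for all
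    $z\in X_{m,n}^*$, every occurrence of a word of $D$ in $w\,t(z)$
    lies within the prefix $w$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  We begin with an observation. Let $t_1,t_2:X^*\to A^*$ be
  nonperiodic and let $w_2=w_1d$. Suppose that $w_1t_1(z)$ and
  $w_2t_2(z)$ are comparable in the prefix order for every $z\in X^*$.
  Then
  \begin{equation}
    \label{eq:conj}
    t_1(z)\,d=d\,t_2(z)\quad\text{for all }z\in X^*.
  \end{equation}
  Indeed, choose $a,b$ with $t_1(ab)\ne t_1(ba)$. If
  $|w_2t_2(z)|\ge|w_1t_1(zab)|$, then $w_1t_1(zab)$ and $w_1t_1(zba)$
  are both prefixes of $w_2t_2(z)$, which is impossible. So
  $|t_2(z)|-|t_1(z)|$ is bounded above, and by symmetry it is bounded
  below. Being additive in $z$, it vanishes. Thus $d\,t_2(z)=t_1(z)d_z$
  with $|d_z|=|d|$. Choose $z'$ with $|t_1(z')|\ge|d|$. The hypothesis,
  applied to $z'$ and to $zz'$, shows that $d$ and $d_z$ are prefixes
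  of $t_1(z')$. Hence $d_z=d$.

  The alphabets $X_{m,n}$ do not depend on our choices. So we can list
  effectively all instances of (1) and (2), inserting blank entries so
  that the $n$th entry involves only levels at most $n$. At stage $n$,
  we expand the expressions of the $n$th entry to level $n$ and choose
  the words of level $n$, for all $m$. Words not specified below take
  their default value. The algorithms for (1) and (2) simply run this
  construction until the given instance has been treated.

  Suppose that the entry is a pair $E_i=w_it_i(u_{m_i,n})w'_i$
  ($i=1,2$). If $m_1\ne m_2$, choose $a,b$ with $t_1(ab)\ne t_1(ba)$,
  and $z_2$ with $|w_2t_2(z_2)|\ge|w_1t_1(ab)|$. For some
  $z_1\in\{ab,ba\}$, the words $w_1t_1(z_1)$ and $w_2t_2(z_2)$ are
  incomparable. Taking $\alpha_{m_i,n}=z_i\gamma_{m_i,n}$ gives $E_1$
  and $E_2$ incomparable finite prefixes, so they differ over \pv V.

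  If $m_1=m_2$, test on letters whether, up to exchanging the indices,
  $w_2=w_1d$ and \eqref{eq:conj} holds. If not, the observation shows
  that a search finds $z$ with $w_1t_1(z)$ and $w_2t_2(z)$
  incomparable, and $\alpha_n=z\gamma_n$ makes $E_1$ and $E_2$ differ.
  If so, $E_2$ represents the pseudoword $w_1t_1(u_n)dw'_2$. When
  $w'_1=dw'_2$, this is $E_1$. Otherwise, there is $z$ such that
  $t_1(z)w'_1$ and $t_1(z)dw'_2$ are incomparable in the suffix order.
  For if there were none, the dual of the observation would give a
  nonempty word commuting with all $t_1(z)$, although $t_1$ is
  nonperiodic. Taking $\beta_n=z$ makes $E_1$ and $E_2$ differ.

  Finally, suppose that the entry is an instance of (2), with
  homomorphisms $t_i:X_{m_i,n}^*\to A^*$. Let $\ell$ bound the lengths
  $|t_i(ab)|$ for letters $a,b$, and let $B$ bound the sizes of the
  $X_{m_i,n+1}$. Choose $L$ with $B^{1/L}<2^{1/\ell}$, and take
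  $\alpha_{m_i,n}=\gamma_{m_i,n}$ to be the $L$th power of the default
  word. Each $\bar t_i=t_i\tau_{m_i,n}$ then sends letters to words of
  length at least $L$. So the words in the images of the $\bar t_i$
  have altogether $O(B^{K/L})$ factors of length $K$. On the other
  hand, the words in the image of each $t_i$ have at least
  $2^{\lfloor K/\ell\rfloor}$ such factors, as is seen from
  $t_i(\{ab,ba\}^*)$ with $t_i(ab)\ne t_i(ba)$.

  We can therefore find $K$ and words $z_i$ such that $t_i(z_i)$ has a
  factor $f_i$ of length $K$ that occurs in no word of the image of
  any $\bar t_j$. Let $D$ be the set of the $f_i$, and let
  $\beta_{m,n}$ be the product of the $z_i$ with $m_i=m$. Expand each
  expression $K+1$ more times, to $w\,t(u_{m_i,n+K+1})\,w'$. Then
  $f_i$ is a factor of $w'$. Also $w$ has a suffix $s$ of length at
  least $K$ such that $s\,t(z)$ lies in the image of $\bar t_i$ for
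  all $z$. This proves (2).
\end{proof}

Fix such a choice. For a subring $R$ of $\Zh$, an \emph{$R$-term} is a
term built from letters by multiplication, the powers $x^{\omega+e}$
with $e\in R$, and the operations $u_{m,n}$. The next theorem includes
the decidability of the $\kappa$-word problem over \pv A, due to
McCammond~\cite{McC}, and over all finite semigroups, for which
see~\cite{Cos}. Its proof repeatedly replaces blocks by letters, in
the spirit of Lazard elimination and of Je\.z's
recompression~\cite{Jez}.

\begin{Thm}
  \label{t:wp}
  Equality of $R$-terms over \Hb\ is decided by an algorithm that uses
  the ring operations of $R$ and consults \pv H only through questions
  of the form ``$e\in\nn$?'' with $e\in R$. In particular, the
  identities between $R$-terms that hold over \Hb\ depend only
  on~$\nn$.
\end{Thm}

\begin{proof}
  A \emph{node} is a subterm that is an infinite power or an
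  application of some $u_{m,n}$. We write the latter as $t(u_{m,n})$,
  where $t$ assigns the arguments to the letters. Multiplication is
  treated as associative, empty arguments are allowed, and nodes in
  which no letter occurs are deleted. A node is \emph{inner} if its
  arguments are words.

  Suppose that each argument $t(x)$ is $c^{e_x}$ with $e_x\in\mathbb
  N$, or $c^{\omega+e_x}$ with $e_x\in R$, and that not all are empty.
  By Lemma~\ref{l:U}(1), every letter occurs infinitely often in
  $u_n$. Hence
  \begin{equation}
    \label{eq:pure}
    t(u_n)=c^{\omega+e},\qquad e=\sum_x|g_n|_x\,e_x\in R,
  \end{equation}
  where $|g_n|_x$ is the exponent sum of $x$ in $g_n$. Since commuting
  words are powers of a common word, every inner node can be rewritten
  as a power or is an expression. We always do this first.

  Let $s_1,s_2$ be $R$-terms over $A$. We use induction on the number
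  of distinct nodes in them, and then on the least length of the base
  of an inner power (infinite if there is none). If there are no
  nodes, we compare two words. If only one letter occurs, we evaluate
  both terms as powers using \eqref{eq:pure} and ask at most one
  question.

  In the remaining cases, we shall choose a nonempty set
  $D\subseteq A^K$, rewrite the terms, and designate some subterms as
  \emph{units}. This will be done so that every node outside the units
  has an argument in the ideal $I=F_ADF_A$. We apply
  Section~\ref{sec:cut} to $I$, taking for $M$ the syntactic monoid of
  $A^*DA^*$, which is aperiodic. Starting from $r_0=(\{1\},1)$, the
  cuts occur exactly at the ends of occurrences of words of $D$. As
  these words have the same length, \eqref{eq:state} and continuity
  show that each $s\in I$ sends all configurations of $r_0F_A$ to a
  single one, $r_s$.

  Let $r\in r_0F_A$. For $s\in I$, \eqref{eq:cocycle} and continuity
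  give
  \begin{equation}
    \label{eq:power}
    rs^{\omega+e}=r_s,\qquad
    \delta(r,s^{\omega+e})=\delta(r,s)\,\delta(r_s,s)^{\omega+e-1}.
  \end{equation}
  If $t(u_n)$ has an argument in $I$, then $t(\gamma_n)\in I$. Put
  $r'=r_{t(\gamma_n)}$, and $t'(x)=\delta(r',t\tau_n(x))$ for
  $x\in X_{n+1}$. Since $\alpha_n$ and all $\tau_n(x)$ end with
  $\gamma_n$, we get
  \begin{equation}
    \label{eq:unode}
    \begin{aligned}
      r\,t(u_n)&=r'\,t(\beta_n),\\
      \delta(r,t(u_n))&=\delta(r,t(\alpha_n))\;t'(u_{n+1})\;
      \delta(r',t(\beta_n)).
    \end{aligned}
  \end{equation}

  Units will have finite, computable outputs. By recursion on the
  nesting of nodes, \eqref{eq:cocycle}, \eqref{eq:power} and
  \eqref{eq:unode} then compute the tail of $r_0s_i$ and an $R$-term
  for $\delta(r_0,s_i)$. The letters of these terms stand for finitely
  many elements of $F_A$, the \emph{blocks}. We shall be able to
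  decide equality of blocks and of tails, and we identify letters that
  stand for equal blocks. By Proposition~\ref{p:cut}(1), $s_1=s_2$
  holds over \pv V if and only if the two tails are equal and the two
  new terms are equal in $\widetilde F$. As $F_C$ embeds in
  $\widetilde F$ for the set $C$ of blocks, the latter condition is
  equality over \pv V. Each node outside the units contributes one
  node to the new terms, and by \eqref{eq:power} and \eqref{eq:unode}
  that node does not depend on $r$. Nodes within units contribute
  none. It remains to choose $D$ and the units.

  \smallskip
  \emph{Case 1: there is an inner power.} Take one with a shortest
  base $w$. Let $a$ be a letter of $w$, and let $D=A\setminus\{a\}$.
  The units are the maximal nodes in which only $a$ occurs, evaluated
  as powers of $a$. They produce no output. Tails have the form
  $a^\xi$ and blocks the form $a^\xi b$, with $b\in D$ and
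  $\xi\in\mathbb N\cup(\omega+R)$. So they can be compared by
  questions about $\nn$. If $w\in a^+$, the number of distinct nodes
  decreases. Otherwise it does not increase, and the chosen power
  yields an inner power whose base $\delta(r_w,w)$ has length
  $|w|-|w|_a<|w|$.

  \smallskip
  \emph{Case 2: all inner nodes are expressions.} Apply
  Lemma~\ref{l:choice}(2) to them. This provides $D$, and we replace
  each inner node by its expansion $w\,t(u_{m,n})\,w'$. These
  expansions are the units. Every other node has an argument that
  contains a unit and hence lies in $I$. When a unit is read, there is
  no cut in its middle factor and there is at least one in $w'$. So
  all tails met in the recursion are words, and every block is a word
  or an expression. They are computable because the $u_{m,n}$ act
  computably on the finite set of states. A word is never equal to an
  expression over \pv V, and expressions are compared by
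  Lemma~\ref{l:choice}(1). The number of distinct nodes decreases,
  which completes the induction.
\end{proof}

\section{Reducibility in unary signatures}
\label{sec:unary}

Call a signature $\sigma\supseteq\kappa$ \emph{unary} if its
operations other than multiplication are powers $x^{\omega+e}$. Let
$R_\sigma$ be the subring of $\Zh$ generated by these $e$. Then
$x^{\omega+e}$ is a $\sigma$-word for every $e\in R_\sigma$. For
$n\ge1$, let $d(n)$ be the largest divisor $d$ of $n$ such that
$\ZZ/d\ZZ\in\pv H$. Equivalently, $n\Zh+\nn=d(n)\Zh$.

\begin{Thm}
  \label{t:unary}
  For a pseudovariety of groups \pv H and a unary signature $\sigma$,
  the following are equivalent:
  \begin{enumerate}
  \item \Hb\ is $\sigma$-reducible for the equation $x=y$;
  \item \Hb\ is $\sigma$-reducible for idempotent pointlike sets;
  \item \Hb\ is $\sigma$-reducible for pointlike sets;
  \item \Hb\ is $\sigma$-reducible for graph systems;
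  \item \pv H contains every finite group whose cyclic subgroups lie
    in \pv H, and $d(n)\in nR_\sigma+\nn$ for every $n\ge1$.
  \end{enumerate}
\end{Thm}

\begin{proof}
  By Theorem~\ref{t:transfer}, conditions (3) and (4) are equivalent
  and imply (1) and (2).

  Assume (5). A finite group $G\notin\pv H$ has an element $g$ of some
  order $n$ with $d=d(n)<n$. Choose $e\in R_\sigma$ with $ne+d\in\nn$.
  For $X=\{g\}$, let $c$ and $c'$ be the paths of lengths $n$ and $d$
  that start at $1$ in the Cayley graph. Then $c^\omega$ and
  $c^{\omega+e}c'$ form a collapsing pair. With these pairs, all
  variants are $\sigma$-words, so Proposition~\ref{p:variants}
  gives~(3).

  Now assume (1) or (2). In both cases, if $\pV(u)=\pV(v)$ is
  idempotent, then for every $\varphi$ there are $\sigma$-words
  $u',v'$, equal over \pv V, with $\varphi(u')=\varphi(u)$ and
  $\varphi(v')=\varphi(v)$. We deduce (5) from this property.

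  Let $\pv H'$ be the pseudovariety of finite groups whose cyclic
  subgroups lie in \pv H. It has the same ideal $\nn$ as \pv H. Let
  $G\in\pv H'$ and $k\in K_{\pv H}(G)$, and let $\varphi:\Om AS\to G$
  be onto. A maximal subgroup of the minimum ideal of \Om AS is mapped
  onto $G$ by $\varphi$, and onto a pro-\pv H group by $\pV$. So it
  contains an element $v$ with $\varphi(v)=k$ and $\pV(v)=\pV(u)$,
  where $u$ is its identity. By Theorem~\ref{t:wp}, the corresponding
  $\sigma$-words $u',v'$ are also equal over $\overline{\pv H'}$.
  Hence $k=1$, and $G\in\pv H$.

  For the second part of (5), we may assume $d=d(n)<n$. Then $\nn$ is
  a nonzero subgroup of the torsion-free group $\Zh$. So it has
  elements $e_1,\dots,e_n$ that are distinct modulo some integer $m$.
  Choose $f\in\Zh$ with $nf+d\in\nn$. Over $A=\{a,b\}$, put
  $z_i=a^{\omega+e_i}b$ and
  \[
    u=(z_1\cdots z_n)^\omega,\qquad
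    v=(z_1\cdots z_n)^{\omega+f}z_1\cdots z_d.
  \]
  Both are equal to $(a^\omega b)^\omega$ over \pv V. Let
  $L_i=\{a^jb:j\equiv e_i\bmod m\}$. Choosing $\varphi$ to recognize
  $L=(L_1\cdots L_n)^+$ and $L'=LL_1\cdots L_d$, we obtain
  $\sigma$-words $u'\in\overline L$ and $v'\in\overline{L'}$ that are
  equal over \pv V.

  For a word $w$, let $\nu(w)$ count the occurrences of $b$ that are
  immediately preceded by a maximal run of $a$'s, possibly empty, of
  length congruent to $e_n$ modulo $m$. Both $\nu(w)$ and $|w|_b$
  extend continuously to pseudowords, with values in $\Zh$, and
  \[
    |u'|_b=n\nu(u'),\qquad |v'|_b=n\nu(v')+d,\qquad
    |u'|_b-|v'|_b\in\nn.
  \]
  It remains to see that $\nu(a^jw)\in R_\sigma$ for every
  $\sigma$-word $w$ and every $j\ge0$. This holds for letters. Let
  $j'$ be the length, modulo $m$, of the final run of $a$'s in $a^jw$.
  Then $\nu(a^jww')=\nu(a^jw)+\nu(a^{j'}w')$. Moreover,
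  $\nu(a^jw^{\omega+e})$ is $0$ if $b$ does not occur in $w$, and is
  $\nu(a^jw)+(e-1)\nu(a^{j'}w)$ otherwise. The assertion follows by
  induction, and so $d\in nR_\sigma+\nn$.
\end{proof}

Let $\pi$ be a set of primes. Let $\nu_\pi\in\Zh=\prod_p\ZZ_p$ have
coordinate $0$ at the primes of $\pi$ and $1$ at the others. In our
notation, the signature $\kappa_\pi$ of~\cite{ACZ} is, up to redundant
operations, obtained by adding to $\kappa$ the powers
$x^{\omega-1+(\nu_\pi-1)/k}$, where $k\ge1$ has no prime factor in
$\pi$.

\begin{Cor}
  \label{c:Gpi}
  For a unary signature $\sigma$, the pseudovariety \Gpi\ is
  $\sigma$-reducible for pointlike sets, or equivalently for graph
  systems, if and only if every prime outside $\pi$ is invertible in
  the image of $R_\sigma$ in $\prod_{p\in\pi}\ZZ_p$. In particular,
  \Gpi\ is $\kappa_\pi$-reducible for graph systems. It is
  $\kappa_\pi$-tame if $\pi$ is recursive.
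\end{Cor}

\begin{proof}
  Here $\Zh/\nn=\prod_{p\in\pi}\ZZ_p$ and $d(n)$ is the $\pi$-part of
  $n$, so the criterion is condition (5) of Theorem~\ref{t:unary}. It
  holds for $\kappa_\pi$ because $(\nu_\pi-1)/k$ is sent to $-1/k$.
  For the same reason, if $\pi\ne\emptyset$, the questions in
  Theorem~\ref{t:wp} ask whether an explicit rational number is zero.
  If $\pi=\emptyset$, their answer is always yes. Finally, for
  recursive $\pi$, the operations of $\kappa_\pi$ can be enumerated
  and are computable.
\end{proof}

Thus the divisions in the definition of $\kappa_\pi$ cannot be
avoided. If $\pi$ is nonempty and omits some prime, the signature
$\kappa\cup\{x^{\omega+\nu_\pi}\}$ suffices to define \Gpi\ but does
not give reducibility. Other examples that separate definability from
reducibility appear in~\cite{AK}.

\begin{Cor}
  \label{c:kappa}
  If \pv H consists of all finite groups, or of all finite groups of
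  exponent dividing a fixed integer $N\ge1$, then \Hb\ is
  $\kappa$-tame. For every other \pv H, the pseudovariety \Hb\ is not
  $\kappa$-reducible even for the equation $x=y$.
\end{Cor}

\begin{proof}
  We have $R_\kappa=\ZZ$. The ideal $\nn\cap\ZZ$ of $\ZZ$ is a
  decidable set, so Theorem~\ref{t:wp} solves the word problem. If
  $\nn\cap\ZZ=0$, the condition $d(n)\in n\ZZ+\nn$ means that
  $d(n)=n$. So condition (5) of Theorem~\ref{t:unary} says that \pv H
  contains all finite groups. Otherwise $\nn=N\Zh$ for some $N\ge1$,
  and $d(n)=\gcd(n,N)\in n\ZZ+\nn$. Then condition (5) says that \pv H
  consists of all finite groups of exponent dividing $N$.
\end{proof}

\section{Tameness of \texorpdfstring{\Hb}{H-bar}}
\label{sec:tame}

We can now prove the main result.

\begin{Thm}
  \label{t:tame}
  For a pseudovariety of groups \pv H, the pseudovariety \Hb\ is tame
  if and only if \pv H is decidable.
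\end{Thm}

\begin{proof}
  If \Hb\ is tame, then it is decidable, and hence so is \pv H.
  Conversely, suppose that \pv H is decidable. Then \Hb\ is decidable
  and $K_{\pv H}$ is computable.

  Let $G\notin\pv H$ be a finite group of order $m$. Identify $X=G$
  with $X_{m,0}$, and choose $k\in K_{\pv H}(G)\setminus\{1\}$. Take a
  computable cofinal chain $G=G_0\leftarrow G_1\leftarrow\cdots$ of
  finite quotients of the free group on $X$, and lift $k$ successively
  to the subgroups $K_{\pv H}(G_i)$. This defines a computable element
  $h$ of the free profinite group that is trivial over \pv H and has
  value $k$ in $G$. By Lemma~\ref{l:U}, the pseudowords $u_{m,0}$ and
  $U_0(h)$ are computable and equal over \pv V, and their values in
  $G$ are $1$ and $k$.

  Consider the map sending a word to the path from $1$ that it labels
  in the Cayley graph. The value of the path in a finite semigroup $M$
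  can be read from a value of the word in the wreath product $M\wr G$.
  So this map extends continuously to pseudowords and preserves
  computability. Applying it to $u_{m,0}$ and $U_0(h)$, we obtain a
  collapsing pair for $G$, computable uniformly in $G$, with
  $\lambda_G=u_{m,0}$.

  Let $\sigma$ consist of $\kappa$ and of all variants of all
  patterns, over all finite alphabets. These operations are
  computable, and they can be enumerated, each together with its
  pattern. By Proposition~\ref{p:variants}, \pv V is
  $\sigma$-reducible for pointlike sets. By Theorem~\ref{t:transfer},
  it is $\sigma$-reducible for graph systems. To compare two
  $\sigma$-terms over \pv V, replace each variant by its pattern. This
  does not change their values over \pv V, and it turns them into
  $\ZZ$-terms. Since $\nn\cap\ZZ$ is decidable, Theorem~\ref{t:wp}
  decides whether they are equal.
\end{proof}

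\begin{Cor}
  The pseudovarieties of all finite semigroups whose subgroups are
  respectively Abelian, nilpotent and solvable are tame. None of them
  is reducible for $x=y$ in a unary signature.
\end{Cor}

\begin{proof}
  These pseudovarieties of groups are decidable and proper, and they
  contain all finite cyclic groups. Apply Theorems~\ref{t:tame}
  and~\ref{t:unary}.
\end{proof}

We end by showing that graph systems cannot be replaced by arbitrary
systems in Theorem~\ref{t:tame}.

\begin{Prop}
  There is a decidable pseudovariety of groups \pv H such that \Hb\ is
  not completely tame in any signature.
\end{Prop}

\begin{proof}
  List the primes as $p_0,p_1,\dots$, and fix a computable pairing
  $\langle i,j\rangle$. Join $p_{2i}$ to $p_{2\langle i,j\rangle+1}$
  when the $i$th Turing machine halts in exactly $j$ steps. This graph
  is decidable, but its set of isolated vertices is not recursively
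  enumerable. Let \pv H consist of the finite groups with Abelian
  Sylow subgroups in which $p$-elements commute with $q$-elements
  whenever $p$ and $q$ are distinct nonadjacent primes. This is a
  decidable pseudovariety. For a prime $p$, consider the system
  \[
    e^2=e,\qquad z^p=(eae)^p(ebe)^p,
  \]
  where $a$ and $b$ are constrained to be two distinct letters.

  If $p$ is isolated, every group of \pv H is the direct product of an
  Abelian $p$-group and a group of order prime to $p$. So its $p$th
  powers form a subgroup. Take an idempotent $e$ in the minimum ideal
  of $F_A$. Then $eF_Ae$ is a pro-\pv H group, and the system has a
  solution by compactness.

  If $p$ is adjacent to $q$, then
  $(\ZZ/p\ZZ)\wr(\ZZ/q\ZZ)\in\pv H$. Send $a$ to a generator $g$ of
  the top group, and $b$ to $w^{-1}g^{-1}w$, where $w$ is an element
  of the base group that does not commute with $g$. Then $a^pb^p$ is
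  sent to a nontrivial element of the base group, which is not a $p$th
  power. So the system has no solution.

  If \Hb\ were completely tame, a search through terms would enumerate
  the primes for which the system is solvable, that is, the isolated
  ones. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alm}
J.~Almeida, \emph{Finite semigroups and universal algebra}, World
Scientific, Singapore, 1995.

\bibitem{AC}
J.~Almeida and A.~Costa, \emph{Infinite-vertex free profinite
  semigroupoids and symbolic dynamics}, J. Pure Appl. Algebra
\textbf{213} (2009), 605--631.

\bibitem{ACZ}
J.~Almeida, J.~C. Costa, and M.~Zeitoun, \emph{Reducibility of
  pointlike problems}, arXiv:1507.03076 (2015).

\bibitem{AK}
J.~Almeida and O.~Kl\'{\i}ma, \emph{Reducibility versus definability
  for pseudovarieties of semigroups}, arXiv:1606.04059 (2016).

\bibitem{AS}
J.~Almeida and B.~Steinberg, \emph{On the decidability of iterated
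  semidirect products and applications to complexity}, Proc. London
Math. Soc. \textbf{80} (2000), 50--74.

\bibitem{AV}
J.~Almeida and M.~V. Volkov, \emph{Profinite identities for finite
  semigroups whose subgroups belong to a given pseudovariety}, J.
Algebra Appl. \textbf{2} (2003), 137--163.

\bibitem{Cos}
J.~C. Costa, \emph{Canonical forms for free $\kappa$-semigroups},
arXiv:1309.1450 (2013).

\bibitem{DW}
V.~Diekert and T.~Walter, \emph{Characterizing classes of regular
  languages using prefix codes of bounded synchronization delay},
arXiv:1602.08981 (2016).

\bibitem{GS}
S.~J. van Gool and B.~Steinberg, \emph{Pointlike sets for varieties
  determined by groups}, Adv. Math. \textbf{348} (2019), 18--50;
arXiv:1801.04638.

\bibitem{Hen}
K.~Henckell, \emph{Pointlike sets: the finest aperiodic cover of a
  finite semigroup}, J. Pure Appl. Algebra \textbf{55} (1988),
85--126.

\bibitem{HRSa}
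K.~Henckell, J.~Rhodes, and B.~Steinberg, \emph{Aperiodic pointlikes
  and beyond}, Int. J. Algebra Comput. \textbf{20} (2010), 287--305.

\bibitem{HRSb}
K.~Henckell, J.~Rhodes, and B.~Steinberg, \emph{A profinite approach
  to stable pairs}, Int. J. Algebra Comput. \textbf{20} (2010),
269--285; arXiv:math/0612497.

\bibitem{Jez}
A.~Je\.z, \emph{Recompression: a simple and powerful technique for
  word equations}, J. ACM \textbf{63} (2016), Article~4.

\bibitem{McC}
J.~McCammond, \emph{Normal forms for free aperiodic semigroups}, Int.
J. Algebra Comput. \textbf{11} (2001), 581--625.

\bibitem{RS01}
J.~Rhodes and B.~Steinberg, \emph{Profinite semigroups, varieties,
  expansions and the structure of relatively free profinite
  semigroups}, Int. J. Algebra Comput. \textbf{11} (2001), 627--672.

\bibitem{RS}
J.~Rhodes and B.~Steinberg, \emph{The $q$-theory of finite
  semigroups}, Springer, 2009.

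\bibitem{Str}
H.~Straubing, \emph{Aperiodic homomorphisms and the concatenation
  product of recognizable sets}, J. Pure Appl. Algebra \textbf{15}
(1979), 319--327.

\end{thebibliography}

\end{document}
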